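\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\loc}{\mathrm{loc}}

\title[A pointwise comparison for Bessel operators]{A pointwise comparison between multidimensional Bessel and Euclidean harmonic analysis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Betancor, Castro and Curbelo on the heat maximal operator, the Littlewood-Paley g-function and the Riesz transforms in the multidimensional Bessel setting. It covers all indices $\lambda_j>-1/2$, the maximal truncations and the principal value formula. On every Whitney cube of $(0,\infty)^n$ the three operators agree with their Euclidean models up to errors that have a common majorant, and this majorant is controlled by the Hardy-Littlewood maximal theorem.
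\end{abstract}

\maketitle

\section{Introduction}

Harmonic analysis for the Bessel operator goes back to Muckenhoupt and Stein \cite{MS}. In one dimension its basic operators behave like the Euclidean ones near the diagonal and are dominated by Hardy operators away from it (see, for instance, \cite{BHNV}). Betancor, Castro and Curbelo \cite{BCC} treated the multidimensional case by splitting each of the $n$ variables into three ranges and analyzing the resulting mixed operators. Later, Betancor, Castro and Nowak \cite{BCN}, for nonnegative indices, and Castro and Szarek \cite{CS}, for all indices, placed the subject within Calder\'on-Zygmund theory on spaces of homogeneous type. Our purpose is to derive all three theorems of \cite{BCC} from a single pointwise estimate.

Let $n\ge2$ and $\lambda=(\lambda_1,\dots,\lambda_n)\in(-1/2,\infty)^n$. We write
$$X=(0,\infty)^n,\qquad w(x)=\prod_{j=1}^n x_j^{2\lambda_j},\qquad d\mu=w\,dx.$$
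The heat semigroup of the Bessel operator $\Delta_\lambda=-\sum_j x_j^{-2\lambda_j}\partial_{x_j}x_j^{2\lambda_j}\partial_{x_j}$ is given by $W_tf(x)=\int_X W_t(x,y)f(y)\,d\mu(y)$, where
\begin{equation}\label{kernel}
W_t(x,y)=\prod_{j=1}^n\frac{(x_jy_j)^{-\lambda_j+1/2}}{2t}\,
I_{\lambda_j-1/2}\Big(\frac{x_jy_j}{2t}\Big)e^{-(x_j^2+y_j^2)/4t}
\end{equation}
and $I_\nu$ is the modified Bessel function of the first kind. We say that an operator has \emph{property $(B)$} if it is bounded from $L^1(\mu)$ into $L^{1,\infty}(\mu)$ and from $L^p(\mu)$ into itself for every $1<p<\infty$.

\begin{Th}\label{maximal}
The maximal operator $W_*f=\sup_{t>0}|W_tf|$ has property $(B)$.
\end{Th}

\begin{Cor}\label{convergence}
If $f\in L^p(\mu)$, $1\le p<\infty$, then $W_tf\to f$ a.e. as $t\to0^+$.
\end{Cor}

The second theorem concerns the Littlewood-Paley function
$$g(f)(x)=\Big\{\int_0^\infty|t\,\partial_tW_tf(x)|^2\,\frac{dt}{t}\Big\}^{1/2}.$$

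\begin{Th}\label{gfunction}
The operator $g$ has property $(B)$.
\end{Th}

The third one deals with the Riesz transforms $\partial_{x_i}\Delta_\lambda^{-1/2}$, $i=1,\dots,n$. The definition of $\Delta_\lambda^{-1/2}$ is recalled in Section~4. For $x\ne y$ and $\varepsilon>0$ we put
\begin{align*}
R_i(x,y)&=\frac1{\sqrt\pi}\int_0^\infty\partial_{x_i}W_t(x,y)\,\frac{dt}{\sqrt t},\\
R_{i,\varepsilon}f(x)&=\int_{|x-y|>\varepsilon}R_i(x,y)f(y)\,d\mu(y).
\end{align*}

\begin{Th}\label{Riesz}
Let $i=1,\dots,n$. If $f\in C_c^\infty(X)$, then $\Delta_\lambda^{-1/2}f\in C^1(X)$ and
\begin{equation}\label{pv}
\partial_{x_i}\Delta_\lambda^{-1/2}f(x)=\lim_{\varepsilon\to0^+}R_{i,\varepsilon}f(x),\quad x\in X.
\end{equation}
The maximal operator $R_{i,*}f=\sup_{\varepsilon>0}|R_{i,\varepsilon}f|$ has property $(B)$. For every $f\in L^p(\mu)$, $1\le p<\infty$, the limit $R_if=\lim_{\varepsilon\to0^+}R_{i,\varepsilon}f$ exists a.e., and $R_i$ has property $(B)$.
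\end{Th}

We now list the classical results on which the proofs rest. For $\nu>-1$ we have (see \cite{W})
\begin{equation}\label{series}
z^{-\nu}I_\nu(z)=\sum_{k=0}^\infty\frac{2^{-2k-\nu}z^{2k}}{k!\,\Gamma(k+\nu+1)},\qquad
\frac{d}{dz}\big(z^{-\nu}I_\nu(z)\big)=z^{-\nu}I_{\nu+1}(z),
\end{equation}
and
\begin{equation}\label{asymp}
\sqrt{2\pi z}\,e^{-z}I_\nu(z)=1-\frac{4\nu^2-1}{8z}+O(z^{-2}),\quad\text{as }z\to\infty.
\end{equation}
On $\R^n$ we consider the kernels
$$\W_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}},\qquad
r_i(x)=\frac1{\sqrt\pi}\int_0^\infty\partial_{x_i}\W_t(x)\frac{dt}{\sqrt t}
=-\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\frac{x_i}{|x|^{n+1}},$$
and the truncations $r_{i,\varepsilon}=r_i\chi_{\{|x|>\varepsilon\}}$. The Hardy-Littlewood maximal operator $\M$ of $\R^n$ and the operators
$$\W_*\varphi=\sup_{t>0}|\W_t*\varphi|,\quad
\mathbb{G}\varphi=\|t\partial_t\W_t*\varphi\|_{L^2(dt/t)},\quad
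r_{i,*}\varphi=\sup_{\varepsilon>0}|r_{i,\varepsilon}*\varphi|$$
are of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$, for the Lebesgue measure. If $\varphi\in L^p(\R^n)$, $1\le p<\infty$, then $\W_t*\varphi\to\varphi$ a.e. as $t\to0^+$, and $r_{i,\varepsilon}*\varphi$ converges a.e. as $\varepsilon\to0^+$. Also,
\begin{equation}\label{radial}
|k*\varphi|\le\|k\|_{L^1(\R^n)}\,\M\varphi,\quad\text{if $k\ge0$ is radial and nonincreasing}.
\end{equation}
These facts can be found in \cite[Chapters I--III]{St1} and \cite[Chapter I]{St2}. Besides them we only use the Whitney decomposition and the maximal theorem for doubling measures, both stated in Section~2.

The comparison with the Euclidean operators is the strategy of \cite{BCC}. What we change is the local region, which here has size
$$\rho(x)=\min_j x_j=\operatorname{dist}(x,\partial X)$$
in every direction. Everything outside it is then dominated by one positive operator $P$, and no case analysis over the coordinates is needed. The main observation is that $P\le CA^*A$, where $A$ is an averaging operator.

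The operator $P$ is a continuous relative of the sparse operators (see \cite{Le}) and of the positive Bergman operator (see \cite{PR}), and our treatment of it borrows from that theory. The factorization is a form of the duality argument of Cruz-Uribe, Martell and P\'erez \cite{CMP}. A reduction of the weak type estimate to $L^2$ by flattening the function appears in \cite{KM}.

For Theorem~\ref{maximal} alone a short proof is already known: Nowak, Sj\"ogren and Szarek \cite[Section 4]{NSS} point out that it follows from the Gaussian upper bound for $W_t(x,y)$. The gain is in Theorems~\ref{gfunction} and \ref{Riesz}. For these operators the method of \cite{BCN,CS} requires $L^2$ bounds, the association of each operator with its kernel, size and smoothness estimates obtained from Schl\"afli's formula, and vector-valued Calder\'on-Zygmund theory on $(X,\mu)$. It also gives weighted and higher order results, which we do not consider. However, it identifies the kernel only off the support of $f$, so \eqref{pv} needs a further argument. Here we estimate only $W_t(x,y)$ and its first derivatives. We use no Hankel transform, no $L^2$ theory of $\Delta_\lambda$ and no smoothness estimate for the singular kernels, and the statements on truncations are inherited from $\R^n$.

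Section~2 contains the comparison estimate (Proposition~\ref{comparison}) and the proof of Theorem~\ref{maximal}. Theorems~\ref{gfunction} and \ref{Riesz} are deduced from the same estimate in Sections~3 and 4.

Unless otherwise stated, $C$ stands for positive constants that depend only on $n$, $\lambda$ and the Lebesgue exponents involved, and $a\simeq b$ means that $a/C\le b\le Ca$.

\section{Proof of Theorem~\ref{maximal}}

We begin with the auxiliary operators. For $x\in X$ and $r>0$ let
$$B(x,r)=\{y\in X:\max_j|x_j-y_j|<r\},\qquad V(x,r)=r^n\prod_{j=1}^n(x_j+r)^{2\lambda_j}.$$
Then $\mu(B(x,r))\simeq V(x,r)$, as one sees in each variable by separating $r\le x_j/2$ from $r>x_j/2$. The quantity $r\partial_r\log V=\sum_j\big(1+2\lambda_j\frac{r}{x_j+r}\big)$ lies between
$$\delta=\sum_j\min\{1,1+2\lambda_j\}>0\quad\text{and}\quad N=\sum_j\max\{1,1+2\lambda_j\}.$$
Hence $V$ increases with $r$, and
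\begin{equation}\label{growth}
V(x,sr)\le(s^\delta+s^N)\,V(x,r),\quad s>0.
\end{equation}
In particular $\mu$ is doubling. By the maximal theorem \cite[Chapter III]{CW}, the operator
$$Mf(x)=\sup_{B(z,r)\ni x}\frac1{\mu(B(z,r))}\int_{B(z,r)}|f|\,d\mu$$
has property $(B)$.

\begin{Lem}\label{global}
The operator
$$Pf(x)=\int_X\frac{|f(y)|}{V\big(x,\rho(x)+|x-y|\big)}\,d\mu(y)$$
has property $(B)$.
\end{Lem}

\begin{proof}
We may assume that $f\ge0$. Put $B_z=B(z,3\rho(z))$, and consider the following averaging operator and its adjoint:
$$Af(z)=\frac1{\mu(B_z)}\int_{B_z}f\,d\mu,\qquad
A^*v(x)=\int_X\frac{\chi_{B_z}(x)}{\mu(B_z)}\,v(z)\,d\mu(z).$$
Since $Af\le Mf$, both $A$ and $A^*$ are bounded on $L^p(\mu)$ for every $1<p<\infty$.

Fix $x,y\in X$, and let $d=\rho(x)+|x-y|$ and $S=\prod_j(x_j+d,x_j+2d)$. If $z\in S$, then $d<\rho(z)<3d$ and $z_j\simeq x_j+d$ for all $j$. Therefore $x,y\in B_z$ and $\mu(B_z)\simeq V(x,d)\simeq\mu(S)$. So the kernel of $A^*A$ satisfies
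$$\int_X\frac{\chi_{B_z}(x)\chi_{B_z}(y)}{\mu(B_z)^2}\,d\mu(z)
\ge\int_S\frac{d\mu(z)}{\mu(B_z)^2}\simeq\frac1{V(x,d)}.$$
Thus $Pf\le CA^*Af$, which gives the $L^p$ bounds.

Now let $f\in L^1(\mu)$, $\gamma>0$ and $v=\min\{Mf,\gamma\}$. By the weak type of $M$,
$$\|v\|_{L^2(\mu)}^2=\int_0^\gamma2s\,\mu(\{Mf>s\})\,ds\le C\gamma\|f\|_{L^1(\mu)}.$$
Suppose that $Mf(x)\le\gamma$. Whenever $x\in B_z$ we have $Af(z)\le\min\{Mf(z),Mf(x)\}\le v(z)$, and so $A^*Af(x)\le A^*v(x)$. It follows that
\[
\mu(\{A^*Af>\gamma\})\le\mu(\{Mf>\gamma\})+\gamma^{-2}\|A^*v\|_{L^2(\mu)}^2
\le\frac C\gamma\|f\|_{L^1(\mu)}.\qedhere
\]
\end{proof}

By Whitney's theorem \cite[Chapter VI, \S1]{St1}, $X$ is the union of a sequence of closed cubes $Q$ with disjoint interiors such that $\operatorname{diam}Q\le\operatorname{dist}(Q,\partial X)\le4\operatorname{diam}Q$, and the concentric dilates $Q^*=\frac98Q\subset X$ have bounded overlap. On $Q^*$ we have $\rho\simeq\operatorname{diam}Q$. Hence $x_j\simeq y_j$ for $x,y\in Q^*$, and $w$ is comparable on $Q^*$ to a constant $w_Q$.

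Choose smooth functions $0\le\eta_Q\le1$, supported in $Q^*$ and equal to $1$ on $\frac{17}{16}Q$. There is $c_0\in(0,1/2)$, depending only on $n$, such that
\begin{equation}\label{cutoff}
\eta_Q(y)=1,\quad\text{if }x\in Q\text{ and }|x-y|\le c_0\rho(x).
\end{equation}
Let $Q(x)$ be the first cube of the sequence that contains $x$. If $T$ is an operator on $\R^n$, we define
$$T_\loc f(x)=T(\eta_{Q(x)}f)(x),\quad x\in X.$$

\begin{Lem}\label{local}
If $T$ is one of the operators $\M$, $\W_*$, $\mathbb G$, $r_{i,*}$, then $T_\loc$ has property $(B)$.
\end{Lem}

\begin{proof}
For every $\gamma>0$,
\begin{align*}
\mu(\{T_\loc f>\gamma\})&\le C\sum_Qw_Q\,\big|\{T(\eta_Qf)>\gamma\}\big|\\
&\le\frac C\gamma\sum_Qw_Q\int_{Q^*}|f|\,dx\le\frac C\gamma\|f\|_{L^1(\mu)}.
\end{align*}
Likewise, $\|T_\loc f\|_{L^p(\mu)}^p\le C\sum_Qw_Q\int_{Q^*}|f|^p\,dx\le C\|f\|_{L^p(\mu)}^p$ for $1<p<\infty$.
\end{proof}

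We turn to the heat kernel. From now on $D$ denotes any one of the operators
$$\mathrm{Id},\qquad t\,\partial_t,\qquad\sqrt t\,\partial_{x_i},$$
and, for $t>0$ and $x,y\in X$, we write
$$u=1+\frac{|x-y|}{\sqrt t},\qquad\theta=\frac{\sqrt t+|x-y|}{\rho(x)}=\frac{u\sqrt t}{\rho(x)}.$$
Note that, for every $k\ge0$,
\begin{equation}\label{gauss}
|D\W_t(x-y)|\le Cu^2\,\W_t(x-y),\qquad u^k\,\W_t(x-y)\le C_k\,t^{-n/2}e^{-u}.
\end{equation}
Part (a) of the next lemma is a weak form of the known Gaussian bounds. We include its proof.

\begin{Lem}\label{heat}
For every $t>0$ and $x,y\in X$,
\begin{itemize}
\item[(a)] $\displaystyle|DW_t(x,y)|\le C\,\frac{e^{-u}}{V(x,\sqrt t)}$;
\item[(b)] $\displaystyle|w(y)DW_t(x,y)-D\W_t(x-y)|\le C\,\frac{\sqrt t}{\rho(x)}\,\frac{e^{-u}}{t^{n/2}}$, provided that $\theta\le1/2$.
\end{itemize}
\end{Lem}

\begin{proof}
For $\alpha>-1/2$ let $\psi_\alpha(z)=\sqrt{2\pi z}\,e^{-z}I_{\alpha-1/2}(z)$. By \eqref{series} and \eqref{asymp}, $\psi_\alpha(z)\simeq(z/(1+z))^\alpha$ on $(0,\infty)$, and
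$$h_\alpha(z):=\frac{z\psi_\alpha'(z)}{\psi_\alpha(z)}
=\alpha+z\Big(\frac{\psi_{\alpha+1}(z)}{\psi_\alpha(z)}-1\Big).$$
The last parenthesis is bounded near $0$. As $z\to\infty$ it equals $-\alpha/z+O(z^{-2})$, because $\psi_\alpha(z)=1-\frac{\alpha(\alpha-1)}{2z}+O(z^{-2})$. Hence
\begin{equation}\label{h}
|h_\alpha(z)|\le C\min\{1,1/z\},\qquad|h_\alpha(z)-\alpha|\le C\min\{1,z\}.
\end{equation}
Put $z_j=x_jy_j/2t$. Formula \eqref{kernel} says that $W_t(x,y)=F\,\W_t(x-y)$, where
$$F=\prod_{j=1}^n(x_jy_j)^{-\lambda_j}\psi_{\lambda_j}(z_j)
\simeq\prod_{j=1}^n\big(\sqrt t+\sqrt{x_jy_j}\big)^{-2\lambda_j}.$$
Therefore
\begin{equation}\label{Leibniz}
DW_t(x,y)=F\,\big(D\W_t(x-y)+b\,\W_t(x-y)\big),
\end{equation}
where, for the three choices of $D$ respectively,
$$b=0,\qquad b=-\sum_{j=1}^nh_{\lambda_j}(z_j),\qquad
b=\frac{\sqrt t}{x_i}\big(h_{\lambda_i}(z_i)-\lambda_i\big).$$

(a) The numbers $\sqrt t+\sqrt{x_jy_j}$ and $\sqrt t+x_j$ are at least $\sqrt t$ and differ by at most $|x-y|$, so their ratio lies in $[1/u,u]$. Thus
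$$F\le Cu^{2\sum_j|\lambda_j|}\,\frac{t^{n/2}}{V(x,\sqrt t)}.$$
Moreover $|b|\le Cu$ by \eqref{h}. Indeed, in the third case $|b|\le C\min\{\sqrt t/x_i,\,y_i/\sqrt t\}$, and $y_i/\sqrt t\le u$ when $x_i\le\sqrt t$. Now (a) follows from \eqref{Leibniz} and \eqref{gauss}.

(b) If $\theta\le1/2$, then for every $j$ we have $|y_j/x_j-1|\le\theta$, $\sqrt t/x_j\le\theta$ and $1/z_j\le4\theta^2\le1$. By \eqref{h} and \eqref{asymp},
$$b=O(\theta),\qquad w(y)F=\prod_{j=1}^n(y_j/x_j)^{\lambda_j}\psi_{\lambda_j}(z_j)=1+O(\theta).$$
By \eqref{Leibniz}, the left-hand side of (b) is at most $C\theta u^2\,\W_t(x-y)$, and \eqref{gauss} finishes the proof.
\end{proof}

Let $f\in L^p(\mu)$, $1\le p<\infty$. When $(t,x)$ stays in a compact subset of $(0,\infty)\times X$, Lemma~\ref{heat}(a) gives a majorant of $DW_t(x,y)$ that decays exponentially in $y$. So $W_tf$ can be differentiated under the integral sign. With $Q=Q(x)$ we get
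\begin{equation}\label{split}
DW_tf(x)=(D\W_t)*(\eta_Qf)(x)+\int_XE_t(x,y)f(y)\,dy,
\end{equation}
where
$$E_t(x,y)=w(y)\,DW_t(x,y)-\eta_Q(y)\,D\W_t(x-y).$$
The next estimate shows that no cancellation is needed in the error term.

\begin{Prop}\label{comparison}
The operator $H=P+\M_\loc$ has property $(B)$, and for every $x\in X$,
\begin{align}
\int_X\|E_t(x,y)\|_{L^q(dt/t)}\,|f(y)|\,dy&\le C\,Hf(x),\quad1\le q\le\infty,\label{main}\\
\int_X|E_t(x,y)|\,|f(y)|\,dy&\le C\frac{\sqrt t}{\rho(x)}\,Hf(x),\quad t>0.\label{small}
\end{align}
\end{Prop}

\begin{proof}
The first assertion follows from Lemmas~\ref{global} and \ref{local}. Write $\rho=\rho(x)$, $d=\rho+|x-y|$ and $\Phi(s)=(s^\delta+s^N)e^{-c_0s/2}$. We claim that
\begin{equation}\label{pointwise}
|E_t(x,y)|\le C\,\Phi\Big(\frac d{\sqrt t}\Big)\frac{w(y)}{V(x,d)}
+C\,\eta_Q(y)\,\frac{\sqrt t}{\rho}\,\frac{e^{-u}}{t^{n/2}}.
\end{equation}
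If $\theta\le c_0$, this follows from \eqref{cutoff} and Lemma~\ref{heat}(b). If $\theta>c_0$, we estimate the two terms of $E_t$ separately. In this case $d/\sqrt t\le u/\theta+u\le2u/c_0$. Hence Lemma~\ref{heat}(a) and \eqref{growth}, with $r=\sqrt t$ and $s=d/\sqrt t$, bound $w(y)|DW_t(x,y)|$ by the first term of \eqref{pointwise}. Since $1<\theta/c_0=u\sqrt t/(c_0\rho)$, \eqref{gauss} bounds $\eta_Q(y)|D\W_t(x-y)|$ by the second one. This proves the claim.

Because $\delta>0$ and $n\ge2$, the functions $\Phi(s)$ and $s^{n-1}e^{-s}$ belong to $L^q(ds/s)$. Taking norms in \eqref{pointwise} we obtain
\begin{equation}\label{norm}
\|E_t(x,y)\|_{L^q(dt/t)}\le C\frac{w(y)}{V(x,d)}+C\frac{\eta_Q(y)}{\rho\,|x-y|^{n-1}},\quad y\ne x.
\end{equation}
On the support of $\eta_Q$ we have $|x-y|\le C\rho$. So \eqref{main} follows from \eqref{radial}, applied with $k(z)=\rho^{-1}|z|^{1-n}\chi_{\{|z|\le C\rho\}}$.

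Finally, $s\Phi(s)$ is bounded, and so $\Phi(d/\sqrt t)\le C\sqrt t/\rho$. Then \eqref{small} follows from \eqref{pointwise} and \eqref{radial}, applied with $k(z)=t^{-n/2}e^{-|z|/\sqrt t}$.
\end{proof}

To prove Theorem~\ref{maximal}, take $D=\mathrm{Id}$ and $q=\infty$. Since $E_t(x,y)$ is continuous in $t$, \eqref{split} and \eqref{main} give
$$W_*f\le(\W_*)_\loc f+C\,Hf,$$
and both operators on the right have property $(B)$.

By \eqref{small}, the last term of \eqref{split} tends to $0$ as $t\to0^+$ wherever $Hf$ is finite, that is, almost everywhere. The other term tends to $\eta_Q(x)f(x)=f(x)$ for a.e. $x\in Q$. This proves Corollary~\ref{convergence}. \qed

\section{Proof of Theorem~\ref{gfunction}}

Take $D=t\partial_t$ and $q=2$. From \eqref{split}, Minkowski's inequality and \eqref{main} we get
$$g(f)\le\mathbb G_\loc f+C\,Hf.$$
By Lemma~\ref{local} and Proposition~\ref{comparison}, $g$ has property $(B)$. \qed

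\section{Proof of Theorem~\ref{Riesz}}

As in \cite[Section 4]{BCC}, for $f\in C_c^\infty(X)$ and $x\in X$ we define
\begin{equation}\label{negative}
\Delta_\lambda^{-1/2}f(x)=\frac1{\sqrt\pi}\int_0^\infty
\Big(W_tf(x)-\chi_{(1,\infty)}(t)\,\kappa\,t^{-\Lambda}\int_Xf\,d\mu\Big)\frac{dt}{\sqrt t},
\end{equation}
where $\Lambda=\sum_j(\lambda_j+1/2)>0$ and $\kappa^{-1}=\prod_j2^{2\lambda_j}\Gamma(\lambda_j+1/2)$. This integral converges absolutely. Indeed, $W_tf(x)$ is bounded for $t\le1$, by \eqref{split} and \eqref{small} with $D=\mathrm{Id}$. As $t\to\infty$, \eqref{kernel} and \eqref{series} give $W_t(x,y)=\kappa t^{-\Lambda}(1+O(1/t))$, uniformly for $y\in\operatorname{supp}f$.

In the rest of this section $D=\sqrt t\,\partial_{x_i}$ and $Q=Q(x)$. By \eqref{norm} we can define
$$e(x,y)=\frac1{\sqrt\pi}\int_0^\infty E_t(x,y)\frac{dt}t
=R_i(x,y)\,w(y)-\eta_Q(y)\,r_i(x-y),\quad y\ne x.$$
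Let $f\in L^p(\mu)$, $1\le p<\infty$. Estimate \eqref{main} with $q=1$ yields
\begin{equation}\label{error}
\int_X|e(x,y)f(y)|\,dy\le C\,Hf(x).
\end{equation}
Hence, at every point where $Hf(x)<\infty$,
\begin{equation}\label{truncated}
R_{i,\varepsilon}f(x)=r_{i,\varepsilon}*(\eta_Qf)(x)+\int_{|x-y|>\varepsilon}e(x,y)f(y)\,dy,\quad\varepsilon>0,
\end{equation}
and the last integral tends to $\int_Xe(x,y)f(y)\,dy$ as $\varepsilon\to0^+$.

\begin{Prop}\label{test}
If $f\in C_c^\infty(X)$, then $\Delta_\lambda^{-1/2}f\in C^1(X)$ and \eqref{pv} holds.
\end{Prop}

\begin{proof}
Let $K\subset X$ be compact. In this proof the constants may depend on $K$ and $f$. The set $K$ meets finitely many cubes $Q$, and
$$Hf(x)\le\frac{\|f\|_{L^1(\mu)}}{V(x,\rho(x))}+\|f\|_\infty\le C,\quad x\in K.$$
Dividing \eqref{split} by $\sqrt t$ and using \eqref{small}, we find that
$$|\partial_{x_i}W_tf(x)|\le\|\partial_{x_i}(\eta_Qf)\|_\infty+C\frac{Hf(x)}{\rho(x)}\le C,\quad x\in K,\ t>0.$$
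For $t\ge1$, Lemma~\ref{heat}(a) and \eqref{growth} give $|\partial_{x_i}W_tf(x)|\le Ct^{-(1+\delta)/2}$ on $K$. These bounds hold for every $i$, and together they provide a majorant that is integrable against $dt/\sqrt t$. So $\Delta_\lambda^{-1/2}f\in C^1(X)$, and \eqref{negative} may be differentiated under the integral sign.

Fix $x\in X$ and put $\varphi=\eta_Qf\in C_c^\infty(\R^n)$. By \eqref{split}, and by Fubini's theorem, which \eqref{main} justifies,
\begin{align*}
\partial_{x_i}\Delta_\lambda^{-1/2}f(x)&=\frac1{\sqrt\pi}\int_0^\infty DW_tf(x)\frac{dt}t\\
&=\frac1{\sqrt\pi}\int_0^\infty(\partial_{x_i}\W_t)*\varphi(x)\frac{dt}{\sqrt t}+\int_Xe(x,y)f(y)\,dy.
\end{align*}
The first term of the last line is the classical Riesz transform $\lim_{\varepsilon\to0^+}r_{i,\varepsilon}*\varphi(x)$. Indeed, $\partial_{x_i}\W_t$ is odd and $\int_0^\infty|\partial_{x_i}\W_t(z)|\,t^{-1/2}dt\le C|z|^{-n}$, so both expressions equal the absolutely convergent integral
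$$\int_{\R^n}r_i(x-y)\big(\varphi(y)-\varphi(x)\chi_{\{|x-y|<1\}}\big)\,dy.$$
Letting $\varepsilon\to0^+$ in \eqref{truncated} we obtain \eqref{pv}.
\end{proof}

It remains to prove the assertions on $L^p(\mu)$. From \eqref{truncated} and \eqref{error},
$$R_{i,*}f\le(r_{i,*})_\loc f+C\,Hf,$$
so $R_{i,*}$ has property $(B)$. If $f\in L^p(\mu)$, $1\le p<\infty$, then $Hf<\infty$ a.e., and $\eta_Qf\in L^p(\R^n)$ for each of the countably many cubes $Q$. Therefore both terms on the right of \eqref{truncated} converge for a.e. $x\in X$ as $\varepsilon\to0^+$. The limit satisfies $|R_if|\le R_{i,*}f$, so $R_i$ has property $(B)$. Together with Proposition~\ref{test}, this proves Theorem~\ref{Riesz}. \qed

\begin{thebibliography}{99}

\bibitem{BCC} J.J. Betancor, A.J. Castro and J. Curbelo, \emph{Harmonic analysis operators associated with multidimensional Bessel operators}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 945--974; arXiv:1003.0397.

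\bibitem{BCN} J.J. Betancor, A.J. Castro and A. Nowak, \emph{Calder\'on-Zygmund operators in the Bessel setting}, Monatsh. Math. 167 (2012), 375--403; arXiv:1012.5638.

\bibitem{BHNV} J.J. Betancor, E. Harboure, A. Nowak and B. Viviani, \emph{Mapping properties of fundamental operators in harmonic analysis related to Bessel operators}, Studia Math. 197 (2010), 101--140; arXiv:0802.3497.

\bibitem{CS} A.J. Castro and T.Z. Szarek, \emph{Calder\'on-Zygmund operators in the Bessel setting for all possible type indices}, Acta Math. Sin. (Engl. Ser.) 30 (2014), 637--648; arXiv:1110.5659.

\bibitem{CW} R.R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CMP} D. Cruz-Uribe, J.M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012), 408--441.

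\bibitem{KM} G.A. Karagulyan and G. Mnatsakanyan, \emph{On a weak type estimate for sparse operators of strong type}, arXiv:1901.09952.

\bibitem{Le} A.K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016), 341--349.

\bibitem{MS} B. Muckenhoupt and E.M. Stein, \emph{Classical expansions and their relation to conjugate harmonic functions}, Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem{NSS} A. Nowak, P. Sj\"ogren and T.Z. Szarek, \emph{Maximal operators of exotic and non-exotic Laguerre and other semigroups associated with classical orthogonal expansions}, Adv. Math. 318 (2017), 307--354; arXiv:1607.00979.

\bibitem{PR} S. Pott and M.C. Reguera, \emph{Sharp B\'ekoll\'e estimates for the Bergman projection}, J. Funct. Anal. 265 (2013), 3233--3244.

\bibitem{St1} E.M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

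\bibitem{St2} E.M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem{W} G.N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
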